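# Exact mass ordering from Lund fragmentation of longitudinally extended gluon strings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations that pass Color Glass Condensate gluons to Lund string fragmentation reproduce the mass ordering of $\langle p_T\rangle$ and $v_2(p_T)$ without a fluid. We derive this ordering analytically for two families of multi-gluon strings, with the random transverse kick at string breaks switched off. The first family has identical gluons at any fixed rapidity spacing. The second has a dense, boost-invariant gluon distribution, and we solve it exactly. For both we prove that the entire $p_T$ distribution hardens with hadron mass, at every gluon momentum and for all Lund parameters $a\ge0$, $b>0$. An exact sum rule ties the mass splitting of $v_n(p_T)$ to the spectra, for every harmonic and cumulant order. For dense strings we also prove the pointwise ordering of $v_n$ at low $p_T$ and, when the gluons are aligned, the joint rise of $\langle p_T\rangle$ and multiplicity. In a strong-field limit the hydrodynamic scaling in $p_T/m$ emerges from fragmentation alone.

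---

Heavier hadrons produced in high multiplicity p+p collisions have a larger mean transverse momentum, and a smaller elliptic anisotropy at low $p_T$ [1,2]. A fluid gives this pattern because all species share its velocity [3,4]. Whether the pattern requires a fluid is central to the interpretation of small systems [5].

Several simulations indicate that it does not. Color reconnection in PYTHIA produces flow-like spectra [6]. Schenke, Schlichting, Tribedy and Venugopalan [7] grouped Color Glass Condensate (CGC) gluons of similar transverse momentum into strings extended in rapidity. After Lund fragmentation [8,9] they found the ordering of both $\langle p_T\rangle$ and $v_2(p_T)$. Greif *et al.* [10] found the ordering of $v_2$ with cluster hadronization, and attributed it to the common velocity of each cluster. These results are numerical, and hold for particular species, parameters and initial conditions.

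On the analytic side, fragmentation of a multi-gluon string has been formulated as a process along its directrix [11]. In helix models a hadron collects the transverse momentum of the soft gluons on its string piece [12,13], and string shoving is implemented by adding soft gluons [14]. Duncan and Skands [15] postulate an extra $p_T$ proportional to the rapidity span of each hadron. We know of no derivation of mass ordering from the multi-gluon fragmentation equations. The difficulty is that the mass changes both the distribution of the next string break and the kinematics at a given break, while the string velocity varies from break to break.

In this letter we control both effects exactly, for idealized versions of the strings of Ref. [7]. The resulting ordering holds string by string. It therefore survives averaging over any ensemble of such strings, whatever weights the initial state assigns to them.

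***Implementation:*** Lay half of each gluon's four-momentum end to end in color order. This defines the directrix $A(\sigma)$, which we parametrize by half the accumulated scalar transverse momentum. A string break is a pair $s<t$. Its position, multiplied by the string tension, is $X=A(t)-A(s)$, and we write $\Gamma=\tau^2=X^2$. The hadron between consecutive breaks 1 and 2 has momentum

$$p=A(s_2)-A(s_1)+A(t_2)-A(t_1).\tag{1}$$

We use Sjöstrand's recursion [9], on which PYTHIA is based (see Secs. 2.2–2.4 of Ref. [16]). Given break 1 and a hadron mass $m>0$, one draws $z\in(0,1)$ and computes $\Gamma_2$ from

$$f(z)\propto\frac{(1-z)^a}{z}\,e^{-bm^2/z},\qquad w=\frac{m^2}{z},\qquad \Gamma_2=(1-z)(\Gamma_1+w).\tag{2}$$

Break 2 is the solution of $X_2^2=\Gamma_2$ and $p^2=m^2$ with $p$ future-directed. We solve these conditions on the string surface itself, also when $s$ or $t$ has to step backward. PYTHIA's special rules for such steps and for the string ends are not modeled.

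We consider primary hadrons from long strings. Species $i$ is drawn independently at each step with a fixed probability, and $a\ge0$, $b>0$ are common to all species. The Gaussian kick at the breaks is set to zero, a setting also studied in Appendix A of Ref. [7]. Vectors are written $(E,x,y,z)$, with $x$ along the net transverse momentum of the string.

A *regular string* has gluons with momenta $k\,u(jh)$, $j\in\mathbb Z$, where

$$u(\eta)=(\cosh\eta,\,1,\,0,\,\sinh\eta).$$

The momentum $k>0$ and the spacing $h>0$ are arbitrary. Each gluon occupies a cell of length $k/2$ in $\sigma$, on which $A'=u(\eta)$. The strings of Ref. [7] have about one gluon per unit rapidity.

Break 2 exists and is unique on such a string. Along the curve $X_2^2=\Gamma_2$, the coordinates $s_2$ and $t_2$ increase together, so $p$ changes by future-directed timelike vectors. At $p_x=0$ the intervals $[s_1,t_1]$ and $[s_2,t_2]$ are nested. There $p^0+p_z$ and $p^0-p_z$ have opposite signs or vanish, so $p$ is not timelike. Further along the curve $p$ enters the forward cone, and $p^2$ then increases without bound. Hence $p_T=p_x>0$.

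A *dense string* has

$$A'=(\cosh\eta,\,\beta,\,0,\,\sinh\eta),\qquad \eta=2\sigma/\varepsilon,\qquad 0<\beta\le1.$$

Here $\varepsilon$ is the scalar sum of gluon transverse momenta per unit rapidity, and $g=\beta\varepsilon$ is their vector sum. By the law of large numbers, this is the limiting directrix for many gluons ordered in rapidity, with random rapidities and a random spread of transverse momenta. Aligned gluons have $\beta=1$.

Write $s,t=\varepsilon(\eta\mp\Delta)/2$, $C=\cosh\Delta$ and $S=\sinh\Delta$. Integration gives

$$X=\varepsilon\,(S\cosh\eta,\ \beta\Delta,\ 0,\ S\sinh\eta),\qquad A(s)+A(t)=\varepsilon\,(C\sinh\eta,\ \beta\eta,\ 0,\ C\cosh\eta).$$

With $\delta=\eta_2-\eta_1$, the fragmentation equations become

$$\Gamma_j=\varepsilon^2\,(S_j^2-\beta^2\Delta_j^2),\qquad p_T=g\,\delta,\tag{3}$$

$$m^2=M(\delta,\Gamma_2)\equiv\varepsilon^2\left(2C_1C_2\cosh\delta-C_1^2-C_2^2-\beta^2\delta^2\right).\tag{4}$$

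Each $\Gamma_j$ fixes $\Delta_j$. Since $M\le0$ at $\delta=0$ and $\partial_\delta M>0$ for $\delta>0$, Eq. (4) has exactly one positive root.

The recursion (2) does not involve the gluons. Far from the string ends, $\Gamma$ therefore has the known stationary density $\propto\Gamma^ae^{-b\Gamma}$ [8,16]. In terms of $z'=w/(\Gamma_1+w)$,

$$\Gamma_1=\frac{m^2(1-z')}{zz'},\qquad\Gamma_2=\frac{m^2(1-z)}{zz'},\qquad dP\propto\frac{[(1-z)(1-z')]^a}{(zz')^{a+2}}\,e^{-bm^2/(zz')}\,dz\,dz'.\tag{5}$$

Equations (3)–(5) solve the dense string. Every single-hadron $p_T$ observable is a two-dimensional integral, and the multiplicity density is $dN/dy=1/\langle\delta\rangle$, with the average taken over all species.

***Results:*** We begin with the spectra.

**Theorem 1.** *On a regular or dense string, fix the first break, with $\Gamma_1>0$, and fix the quantile of $z$ in Eq. (2). Then $p_T$ is a strictly increasing function of $m$.*

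*Proof.* We first show that $z$ and $w$ both have positive derivatives in $m$ at fixed quantile. Their densities are proportional to $z^{-1}(1-z)^ae^{-bm^2/z}$ and $w^{-1-a}(w-m^2)_+^a\,e^{-bw}$. In each case, raising $m$ raises the ratio of the density at a larger argument to that at a smaller one. (For $a=0$ the lower endpoint of $w$ moves up instead.) The odds of exceeding any fixed value thus have a positive derivative, and so do the quantiles.

Let $\kappa=\partial m^2/\partial\Gamma_2$, taken at fixed $p_T$ and fixed break 1. Then $dm^2-\kappa\,d\Gamma_2$ is a positive multiple of $dp_T$. For dense strings this follows from $\partial_\delta M>0$, and for regular strings from Eq. (A1) below. Equation (2) gives

$$dm^2-\kappa\,d\Gamma_2=(1-z)(\kappa_+-\kappa)\,dw+(\Gamma_1+w)(\kappa-\kappa_-)\,dz,$$

where $\kappa_+=z/(1-z)$ and $\kappa_-=-w/(\Gamma_1+w)$. The right side is positive whenever $\kappa_-\le\kappa\le\kappa_+$. This condition is equivalent to

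$$J\equiv\Gamma_2(\kappa_+-\kappa)(\kappa-\kappa_-)=(1+\kappa)m^2+\kappa\Gamma_1-\kappa(1+\kappa)\Gamma_2\ \ge\ 0.\tag{6}$$

For regular strings, Eq. (6) is proved in Appendix A. For dense strings it follows from two properties of $M$.

First, $M$ is concave in $\Gamma_2$. Up to terms independent of $\Gamma_2$,

$$M/\varepsilon^2=2(C_1\cosh\delta-1)\,C_2-(C_2-1)^2 .$$

By Eq. (3), $dC/d\Gamma=1/(2\varepsilon^2D)$, where $D=C-\beta^2\Delta/S$ is positive and increasing in $\Delta$. So $C$ is concave in $\Gamma$. Also $d(C-1)^2/d\Gamma=(C-1)/(\varepsilon^2D)$, and

$$\frac{D}{C-1}=1+\frac{1-\beta^2}{C-1}+\beta^2\,\frac{S-\Delta}{S(C-1)}.$$

The last fraction is a ratio of positive power series with decreasing coefficient ratios $1/(4^j-1)$. Such a ratio is a decreasing function [17]. So $(C-1)^2$ is convex in $\Gamma$, and $M$ is concave.

Second, put $E=\varepsilon C$. Then $(dE/d\tau)^2=S^2(S^2-\beta^2\Delta^2)/(SC-\beta^2\Delta)^2$. This is at most 1, because the denominator exceeds the numerator by $(S-\beta^2\Delta C)^2+\beta^2(1-\beta^2)\Delta^2S^2$. Thus

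$$|E_1-E_2|\le|\tau_1-\tau_2|,\qquad \max(\varepsilon,\tau)\le E\le\varepsilon+\tau.\tag{7}$$

It follows that $M(\delta,\tau^2)\ge M(0,\tau^2)\ge-(\tau_1-\tau)^2$ for every $\tau\ge0$.

A concave function lies below its tangent. Hence

$$m^2+\kappa(\tau^2-\Gamma_2)+(\tau_1-\tau)^2\ge0\qquad\text{for all }\tau\ge0.$$

Large $\tau$ forces $1+\kappa>0$, and the choice $\tau=\tau_1/(1+\kappa)$ gives Eq. (6). ∎

Now take any ensemble of events made of such strings, with arbitrary correlations between their parameters and azimuths, and with any event selection made on the gluons. Count a hadron if its first break lies in a given rapidity window. The species is drawn after that break is fixed, so all species see the same distribution of strings and first breaks. Let $F_i(p)$ be the fraction of species $i$ with $p_T\le p$. Theorem 1 gives

$$m_i<m_j\quad\Longrightarrow\quad F_i(p)\ge F_j(p)\ \text{ for all }p,\qquad\langle p_T^r\rangle_i<\langle p_T^r\rangle_j\tag{8}$$

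for every $r>0$ for which the moments are finite. The ordering of $\langle p_T\rangle$ is the case $r=1$. It needs no minimum multiplicity, in line with the splitting seen in the lowest multiplicity bin in Ref. [7].

The multiplicity dependence can be derived as well.

**Theorem 2.** *On a dense string with $\beta=1$, at fixed $m$, $\Gamma_1$ and $\Gamma_2$,*

$$0<\frac{\partial\ln p_T}{\partial\ln g}<1.$$

The proof is in Appendix B. The distribution (5) is independent of $g$, and $\delta=p_T/g$. So $dN/dy$ and the $\langle p_T\rangle$ of every species increase strictly with $g$. If the values of $g$ for all strings in an event scale with the saturation momentum, the inclusive $\langle p_T\rangle$ and the multiplicity rise together.

Equation (4) has three explicit limits at fixed $\Gamma_1,\Gamma_2$:

$$\varepsilon\to0:\qquad p_T\simeq g\,\zeta,\qquad\zeta=-\tfrac12\ln[(1-z)(1-z')],\tag{9}$$

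$$\varepsilon\to\infty,\ \beta<1:\qquad p_T\to\frac{m\beta}{\sqrt{1-\beta^2}},\tag{10}$$

$$\varepsilon\to\infty,\ \beta=1:\qquad p_T^2\simeq\sqrt3\,g\left[2\sqrt{m^2+3(\Gamma_1+\Gamma_2+\tau_1\tau_2)}-3(\tau_1+\tau_2)\right].\tag{11}$$

To obtain them, write Eq. (4) as $m^2=2E_1E_2(\cosh\delta-1)-(E_1-E_2)^2-g^2\delta^2$. For $\varepsilon\to0$, Eq. (7) gives $E_j\to\tau_j$, and Eq. (5) then gives Eq. (9). For large $\varepsilon$, Eq. (7) gives the bound

$$(1-\beta^2)\,\varepsilon^2\delta^2+\frac{\varepsilon^2\delta^4}{12}\le m^2+(\tau_1-\tau_2)^2,$$

which justifies expanding in $\delta$. If $\beta<1$, then $E_j-\varepsilon\to0$ and $(1-\beta^2)\varepsilon^2\delta^2\to m^2$, which is Eq. (10). If $\beta=1$, then $E_j-g\to\sqrt3\,\tau_j/2$. The variable $y=g\delta^2/(2\sqrt3)$ obeys $y^2+3(\tau_1+\tau_2)y-\frac34(\tau_1-\tau_2)^2=m^2$ in the limit, which gives Eq. (11).

Equation (9) has the form postulated in Ref. [15]. Equation (10) says that all hadrons move with the same transverse velocity $\beta$, as they would if emitted by a cold fluid. Equation (11) is not of this form. There, both $\langle p_T\rangle$ and $dN/dy$ grow as $\sqrt g$, and the bound above allows $\langle p_T\rangle$ to grow at most as $\sqrt m$.

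We now turn to the anisotropies. For species $i$ in a $p_T$ bin $B$, define

$$v_n^{(i)}(B)=\frac{\big\langle\sum_{i,B}\mathrm{Re}\,(e^{in\phi}\,\mathcal F)\big\rangle}{\big\langle\sum_{i,B}1\big\rangle},\tag{12}$$

where $\mathcal F$ is any bounded function of the gluon configuration of the event. Every differential cumulant [18] has this form when its reference flow vector $V_n$ is fixed by the gluons. For example, $\mathcal F=V_n^*/v_n\{2\}$ gives $v_n\{2\}$, and $\mathcal F=(2\langle|V_n|^2\rangle-|V_n|^2)V_n^*/v_n\{4\}^3$ gives $v_n\{4\}$.

The $p_T$-weighted hadron flow vector is such a reference, up to terms from the edges of the acceptance. Indeed, each hadron has the azimuth of its string, and Eq. (1) telescopes along the string. For regular strings and for $\beta=1$, this vector equals the $k_T$-weighted flow vector of the gluons. In the long-string limit, all its cumulants are therefore those of the gluons. This bears on a question left open in Ref. [7]: on these strings, fragmentation neither creates nor spoils the convergence of the $p_T$-weighted higher cumulants.

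Since all species see the same distribution of strings, the $p_T$-integrated coefficient (12) is the same for all of them. That is, $\int v_n^{(i)}dF_i=\int v_n^{(j)}dF_j$. Subtracting both sides from $\int v_n^{(i)}dF_j$ and integrating by parts gives, for smooth $v_n^{(i)}$, the sum rule

$$\int\big[v_n^{(i)}(p)-v_n^{(j)}(p)\big]\,dF_j(p)=\int\big[F_i(p)-F_j(p)\big]\,\frac{dv_n^{(i)}}{dp}\,dp.\tag{13}$$

It fixes the average splitting in terms of the two spectra and the anisotropy of one species, with no parameters. Suppose $m_i<m_j$ and $v_n^{(i)}$ rises with $p_T$. By Eq. (8), the heavier species then lies below the lighter one on average.

At low $p_T$ the ordering holds pointwise. Consider dense strings with a common $\beta$. Let $W(g)\,dg$ be the mean number of hadrons per unit rapidity from strings with $g$ in $dg$, and assume $W$ is integrable. Let $v(g)$ be the mean of $\mathrm{Re}(e^{in\phi}\mathcal F)$ over those strings. For aligned strings with a common number of gluons per unit rapidity, $v(g)$ is the gluon anisotropy at the corresponding $k_T$.

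**Theorem 3.** *Suppose that $W(g)\sim W_0\,g^{q-1}$ and $v(g)\sim v_0\,g^{l}$ as $g\to0$, with $W_0,v_0,q,l>0$. Then, as $p\to0$,*

$$v_n(p_T\le p)\sim\frac{q\,v_0}{q+l}\,\mathcal R(m)\,p^{l},\qquad\mathcal R(m)=\frac{\langle\zeta^{-q-l}\rangle}{\langle\zeta^{-q}\rangle},\tag{14}$$

*with the averages taken over Eq. (5). The coefficient $\mathcal R(m)$ is strictly decreasing in $m$.*

The proof is in Appendix C. For a bin $[\theta p,p]$ with fixed $\theta<1$, Eq. (14) acquires only the mass-independent factor $(1-\theta^{q+l})/(1-\theta^q)$. The same $\mathcal R(m)$ governs all harmonics and cumulants that share the exponent $l$.

In the limit (10), with $\beta$ varying from string to string, the ordering is known at every $p_T$. There $p_T/m$ determines $\beta$, so $v_n$ is a single function of $p_T/m$ for all species. Heavier hadrons lie below lighter ones on the rising part of this function, and above them on the falling part. The same scaling holds for slow particles emitted by an ideal fluid [4].

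These results turn the orderings found numerically in Ref. [7] into theorems for the two families of strings. They extend those orderings from a few species to all masses, from the mean $p_T$ to the whole spectrum, and from $v_2\{2\}$ to every harmonic and cumulant.

Their scope has limits. We have not proved Theorem 1 for a finite number of randomly spaced gluons. Away from the two limits above, we have only Eq. (13) for $v_n(p_T)$. Resonance decays and PYTHIA's kicks, which are transverse to each local string piece, are omitted, and they will correct Eq. (13). If an isotropic kick $\mathbf K$ is instead added in the laboratory transverse plane, with $m^2\to m^2+K^2$ in the recursion, the ordering of all moments with $r\ge1$ survives. The reason is that the angular average of $|\mathbf p_T+\mathbf K|^r$ increases with $p_T$. We make no claim about the measured size of $v_n$, or about the baryon–meson grouping at intermediate $p_T$ [5].

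***Appendix A:*** We prove Eq. (6) for regular strings. Let $u_s$ and $u_t$ be the tangents of $A$ at $s_2$ and $t_2$, and put $N=u_t+u_s$ and $e=u_t-u_s$. At a cell boundary either adjacent cell may be used. With $\omega=t_2-s_2$,

$$dm^2=p\cdot N\,dp_T+p\cdot e\,d\omega,\qquad d\Gamma_2=X_2\cdot e\,dp_T+X_2\cdot N\,d\omega .$$

Therefore

$$\kappa=\frac{p\cdot e}{X_2\cdot N},\qquad dm^2-\kappa\,d\Gamma_2=(p\cdot N-\kappa\,X_2\cdot e)\,dp_T.\tag{A1}$$

The last coefficient is positive, since $|p\cdot e|<p\cdot N$ and $|X_2\cdot e|<X_2\cdot N$. Break 2 is thus a locally Lipschitz function of $m$, and it suffices to have Eq. (A1) almost everywhere.

Boost along the beam so that $u_t=u_+\equiv u(\Lambda)$ and $u_s=u_-\equiv u(-\Lambda)$, with $\Lambda>0$. Equal spacing lets us shift $\sigma$ so that $\eta(-\sigma)=-\eta(\sigma)$. Then $t_2$ and $s_2$ lie in the cells $I_\pm=\pm[\ell,\ell+k/2]$, with $\ell\ge0$. In this appendix $S=\sinh\Lambda$.

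We have $u(\eta)\cdot u(\eta')=\cosh(\eta-\eta')-1$, and we use two elementary facts.

(i) If $X$ lies in the closed forward cone and $u,u'$ are future null vectors, then $X^2\,u\cdot u'\le2(X\cdot u)(X\cdot u')$. This follows by decomposing $X$ along $u$, $u'$ and their orthogonal plane.

(ii) On $x>0$, $x\ge-y$, the function $[\cosh(x+y)-1]/\sinh x$ decreases for $x\le y$ and increases for $x\ge y$. Its logarithmic derivative is $\coth\frac{x+y}2-\coth x$. In particular, $\cosh(x+y)-1\ge2\sinh x\sinh y$ for $x,y>0$.

Define

$$R(\sigma)=\frac1S\int_{-\ell}^{\sigma}u\cdot u_-\,d\sigma',\qquad L(\sigma)=R(-\sigma),\qquad Z=\frac{R+L}2,\qquad H(s,t)=Z(s)+Z(t).$$

Then $Z'=\sinh\eta$, so $Z$ is even and convex. It is positive except possibly at $0$. On $[s_2,t_2]$ we have $R,L\ge0$, and $R(s_2)=L(t_2)=0$. Put

$$R_2=R(t_2)=X_2\cdot u_-/S,\qquad L_2=L(s_2)=X_2\cdot u_+/S.$$

Then $2H_2=R_2+L_2$, and (i) gives $\Gamma_2\le L_2R_2$. Since $p_z=H_2-H_1$, Eq. (A1) gives $1+\kappa=H_1/H_2$. With $\psi=\Gamma_2/H_2$ and $\Theta=\Gamma-\psi H$, Eq. (6) becomes

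$$J=(1+\kappa)\,m^2+\kappa\,\Theta_1\ge0.\tag{A2}$$

*Step 1. $\Theta\ge0$ on intervals containing $[s_2,t_2]$, and $\Theta\le0$ on intervals contained in it.*

For $\eta\ge\Lambda$, apply (i) to $X_2$, $u(\eta)$ and $u_-$, and then use (ii). This gives

$$2X_2\cdot u(\eta)\ge2\Gamma_2\sinh\eta/R_2\ge\psi\sinh\eta .$$

The mirror inequality holds for $\eta\le-\Lambda$. If the interval is enlarged so that $X=X_2+Y$, then $\Gamma\ge\Gamma_2+2X_2\cdot Y\ge\Gamma_2+\psi(H-H_2)$. This is the first claim.

Inside $[s_2,t_2]$, write $\eta=\eta(t)$, so that $\partial_t\Gamma=2X\cdot u(\eta)$ and $\partial_tH=\sinh\eta$. For $\eta>0$, facts (i) and (ii) give

$$\Gamma\sinh\eta\le[R(t)-R(s)]\,X\cdot u(\eta)\le2H\,X\cdot u(\eta).$$

So $\Gamma/H$ is nondecreasing in $t$. This is immediate for $\eta\le0$. By reflection, $\Gamma/H$ is nonincreasing in $s$, and the second claim follows.

*Step 2. Nested intervals.*

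If $[s_1,t_1]\supset[s_2,t_2]$, then $\kappa\ge0$ and $\Theta_1\ge0$.

If $[s_1,t_1]\subset[s_2,t_2]$, then $\Theta_1\le0$. Since $\Gamma_1>0$, the points $s_1$ and $t_1$ are not in one cell, so $s_1\le\ell$ and $t_1\ge-\ell$. Convexity gives $Z(s_1)\le Z(s_2)$ and $Z(t_1)\le Z(t_2)$, so $\kappa\le0$.

Equation (A2) holds in both cases. Because $p_T>0$, the only remaining case is $s_1<s_2$ and $t_1<t_2$. For it, define

$$P=A(s_2)-A(s_1),\qquad Q=A(t_2)-A(t_1),\qquad\Gamma_*=[A(t_1)-A(s_2)]^2\ge0,$$

$$\alpha=Z(s_1)-Z(s_2)\ge0,\qquad\alpha'=Z(t_2)-Z(t_1).$$

Then $m^2=(P+Q)^2$ and $\kappa H_2=\alpha-\alpha'$. The vector $P$ contains only directions with $\eta\le-\Lambda$, and $Q$ only directions with $\eta\le\Lambda$.

*Step 3. The remaining case with $\kappa\ge0$.*

We have $\Gamma(s_1,t_2)-\Gamma_1=2P\cdot Q+\Gamma_2-\Gamma_*$, and $\Theta(s_1,t_2)\ge0$ by Step 1. Hence

$$J\ge m^2+\kappa\,(P^2+Q^2+\psi\alpha')-\kappa\,(\Gamma_2-\Gamma_*).\tag{A3}$$

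Let $t_*=\max(t_1,-\ell)$, $Q_*=A(t_2)-A(t_*)$ and $\rho=R_2-R(t_*)$. For $x\ge\Lambda\ge|\eta'|$, fact (ii) gives

$$u(-x)\cdot u(\eta')\ge\sinh x\ \,u_-\cdot u(\eta')/S.$$

Integration gives $P\cdot Q\ge P\cdot Q_*\ge\alpha\rho$.

If $\alpha'<0$, then $t_1<-\ell$ and $\rho=R_2$. The same inequality, applied to $Q-Q_*$, gives

$$Q^2\ge2(Q-Q_*)\cdot Q_*\ge2|\alpha'|R_2\ge\psi|\alpha'|.$$

So for either sign of $\alpha'$,

$$Q^2+\psi\alpha'\ge0,\qquad m^2\ge2(\alpha-\alpha')\rho\ge\kappa L_2\rho.$$

By Eq. (A3), it remains to show that $\Gamma_2-\Gamma_*\le L_2\rho$. For $t_1\le-\ell$ this follows from $\Gamma_2\le L_2R_2$. Otherwise,

$$\Gamma_2-\Gamma_*=\int_{t_1}^{t_2}2X(s_2,t)\cdot u(\eta(t))\,dt.$$

For $-\Lambda\le\eta'\le\eta\le\Lambda$, the ratio $\sinh\frac{\eta-\eta'}2\big/\sinh\frac{\eta+\Lambda}2$ is nondecreasing in $\eta$. Squaring it and comparing with $\eta=\Lambda$ gives

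$$u(\eta')\cdot u(\eta)\le\frac{[u(\eta')\cdot u_+]\,[u_-\cdot u(\eta)]}{2S^2}.$$

The integrand is therefore at most $L_2R'(t)$, and the integral is at most $L_2\rho$.

*Step 4. The remaining case with $\kappa<0$.*

Here $t_1>s_2$. Otherwise $s_1$ would lie to the left of $I_-$, giving $Z(s_1)\ge Z(t_2)$ and $Z(t_1)\ge Z(s_2)$, hence $\kappa\ge0$. Step 1 gives $\Theta(s_2,t_1)\le0$, so

$$\Theta_1\le\Gamma_1-\Gamma_*=\int_{s_1}^{s_2}2X(s,t_1)\cdot u(\eta(s))\,ds.\tag{A4}$$

Fix $s$ in this range. Write $\eta(s)=-x$ and $\lambda(s)=u(-x)\cdot u_+/S\ge2S$. By (ii),

$$u(-x)\cdot u(\eta')\ge\lambda\sinh\eta'\qquad\text{for }\eta'\le\Lambda,\tag{A5}$$

with equality at $\eta'=\Lambda$. Hence $G(t)=\lambda H(s,t)-X(s,t)\cdot u(-x)$ is nonincreasing up to $t_2$ and constant on $I_+$. So $G(t_1)\ge G(\ell)$.

To see that $G(\ell)\ge0$, put $\nu=(x-\Lambda)/h$ and write

$$X(s,\ell)\cdot u(-x)=\frac k2\sum_{0<jh<x+\Lambda}(\cosh jh-1).$$

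The terms with $jh<2\Lambda$ contribute $SR(\ell)\le\lambda R(\ell)/2$. Each of the other $\nu$ terms contributes at most $kS\lambda/2$. On the other hand, $\nu$ full cells lie between $s$ and $-\ell$, so $H(s,\ell)\ge R(\ell)+\nu kS/2$. Thus $G(\ell)\ge0$.

We conclude that $X(s,t_1)\cdot u(-x)\le\lambda H(s,t_1)\le\lambda H_1$. With $V=\int_{s_1}^{s_2}\lambda\,ds$, Eq. (A4) gives $\Theta_1\le2H_1V$. Equation (A5) gives $m^2\ge2P\cdot Q\ge2\alpha'V$. Therefore

$$J\ge\frac{2H_1V}{H_2}\,[\alpha'-(\alpha'-\alpha)]\ge0.\qquad∎$$

***Appendix B:*** We prove Theorem 2. Set $\beta=1$, with $C=\cosh\Delta$ and $S=\sinh\Delta$ as in the main text. From Eq. (3),

$$\chi\equiv\frac{\partial(gC)}{\partial g}\bigg|_\Gamma=\frac{S+S\Delta^2-\Delta C}{SC-\Delta},$$

and $\chi\to1$ as $\Delta\to0$. Direct calculation gives

$$\chi C-1=\frac{\Delta S(\Delta C-S)}{SC-\Delta}\ge0,\qquad-\frac{d\chi}{dC}=\frac{\Delta C-S}{SC-\Delta}\cdot\frac{\Delta SC+\Delta^2-2S^2}{S(SC-\Delta)}.$$

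The first factor in $-d\chi/dC$ lies in $[0,\frac12]$, since the ratios of its Taylor coefficients are $2j/4^j$, $j\ge1$. The numerator of the second factor has nonnegative Taylor coefficients, and is at most $\Delta(SC-\Delta)$ because $S\ge\Delta$. So the second factor lies in $[0,1]$. Thus

$$1/C\le\chi\le1,\qquad0\le-(C_1-C_2)(\chi_1-\chi_2)\le\tfrac12(C_1-C_2)^2.$$

Write $c=\cosh\delta$. Differentiating Eq. (4) gives $\partial\ln\delta/\partial\ln g=-U/U'$, where

$$U=(c-1)(\chi_1C_2+\chi_2C_1)-(C_1-C_2)(\chi_1-\chi_2)-\delta^2,\qquad U'=C_1C_2\,\delta\sinh\delta-\delta^2.$$

Since $\chi_1C_2+\chi_2C_1\ge2\sqrt{\chi_1C_1\chi_2C_2}\ge2$, we have $U\ge2(c-1)-\delta^2>0$.

Next, $\chi_1C_2+\chi_2C_1\le C_1C_2+1$, and $m^2>0$ implies $(C_1-C_2)^2<2C_1C_2(c-1)-\delta^2$. Therefore $U<(c-1)(2C_1C_2+1)-\frac32\delta^2$, and

$$U'-U>C_1C_2\,[\delta\sinh\delta-2(c-1)]-\Big(c-1-\frac{\delta^2}2\Big)\ge\sum_{j\ge2}\frac{(2j-3)\,\delta^{2j}}{(2j)!}>0.$$

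So $0<U/U'<1$, and $p_T=g\delta$ gives the theorem. ∎

***Appendix C:*** We prove Theorem 3. Let $\bar\tau=\max(\tau_1,\tau_2)$. For $\delta\le1$, Eqs. (4) and (7) give

$$m\le\sqrt{2E_1E_2(\cosh\delta-1)}\le1.05\,(\varepsilon\delta+\bar\tau\delta).$$

Hence $p_T\le\beta m/2$ implies $1/\delta\le Y\equiv1+3\bar\tau/m$. The variable $Y$ has finite moments of all orders.

The numerator of Eq. (12) is proportional to $\int W(g)\,v(g)\,P(g\delta\le p)\,dg$. Choose $g_0$ so small that $|Wv|\le\text{const}\times g^{q+l-1}$ for $g<g_0$. The range $g>g_0$ contributes at most a constant times $P(Y\ge g_0/p)$, which vanishes faster than any power of $p$.

In the range $g<g_0$, put $g=px$. After division by $p^{q+l}$, the integrand is bounded by a constant times $x^{q+l-1}P(Y\ge x)$, and $\delta\to\zeta$ by Eq. (9). By dominated convergence, the numerator is asymptotic to

$$W_0v_0\,p^{q+l}\,\langle\zeta^{-q-l}\rangle/(q+l).$$

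The denominator is likewise asymptotic to $W_0\,p^q\langle\zeta^{-q}\rangle/q$. This proves Eq. (14).

It remains to show that $\mathcal R$ decreases. Let $\langle\cdot\rangle_q$ denote the average over Eq. (5) reweighted by $\zeta^{-q}$, so that $\mathcal R=\langle\zeta^{-l}\rangle_q$. The mass enters only through $e^{-bm^2/r}$, where $r=zz'$. Therefore

$$\frac{d\mathcal R}{dm^2}=-b\,\mathrm{Cov}_q\big(\zeta^{-l},\,1/r\big).\tag{C1}$$

Change variables from $(z,z')$ to $(r,e^{-2\zeta})$. The Jacobian is $|z-z'|$, and

$$(z-z')^2=\big[(1-\sqrt r)^2-e^{-2\zeta}\big]\big[(1+\sqrt r)^2-e^{-2\zeta}\big].$$

Write $\zeta=\zeta_0+\xi$, with $\zeta_0=-\ln(1-\sqrt r)$ and $\xi>0$. The reweighted density of $\xi$ at fixed $r$ is proportional to

$$\frac{e^{-2(a+1)\xi}\,(\zeta_0+\xi)^{-q}}{\sqrt{(1-e^{-2\xi})(K-e^{-2\xi})}},\qquad K=\left(\frac{1+\sqrt r}{1-\sqrt r}\right)^2.$$

The mixed derivative $\partial_r\partial_\xi$ of its logarithm is

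$$\frac{q\,\zeta_0'(r)}{(\zeta_0+\xi)^2}+\frac{K'(r)\,e^{-2\xi}}{(K-e^{-2\xi})^2}>0.$$

So the likelihood ratio is monotone, and $\xi$ increases stochastically with $r$. Since $\zeta_0$ also increases, the conditional mean of $\zeta^{-l}$ is strictly decreasing in $r$. The same is true of $1/r$. The covariance in Eq. (C1) is therefore positive, and $d\mathcal R/dm^2<0$. ∎

**References**

[1] CMS Collaboration, Phys. Lett. B **765**, 193 (2017).

[2] ALICE Collaboration, arXiv:2603.13203.

[3] P. Huovinen, P. F. Kolb, U. Heinz, P. V. Ruuskanen and S. A. Voloshin, Phys. Lett. B **503**, 58 (2001).

[4] N. Borghini and J.-Y. Ollitrault, arXiv:nucl-th/0506045.

[5] ALICE Collaboration, arXiv:2611.08327.

[6] A. Ortiz Velasquez *et al.*, Phys. Rev. Lett. **111**, 042001 (2013), arXiv:1303.6326.

[7] B. Schenke, S. Schlichting, P. Tribedy and R. Venugopalan, Phys. Rev. Lett. **117**, 162301 (2016), arXiv:1607.02496.

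[8] B. Andersson, G. Gustafson, G. Ingelman and T. Sjöstrand, Phys. Rep. **97**, 31 (1983).

[9] T. Sjöstrand, Nucl. Phys. B **248**, 469 (1984).

[10] M. Greif, C. Greiner, S. Plätzer, B. Schenke and S. Schlichting, arXiv:2012.08493.

[11] B. Andersson, S. Mohanty and F. Söderberg, arXiv:hep-ph/0106185.

[12] B. Andersson, G. Gustafson, J. Häkkinen, M. Ringnér and P. Sutton, arXiv:hep-ph/9807541.

[13] Š. Todorova-Nová, arXiv:1101.2407.

[14] C. Bierlich, G. Gustafson and L. Lönnblad, arXiv:1710.09725.

[15] C. B. Duncan and P. Skands, arXiv:1912.09639.

[16] S. Ferreres-Solé and T. Sjöstrand, arXiv:1808.04619.

[17] M. Biernacki and J. Krzyż, Ann. Univ. Mariae Curie-Skłodowska A **9**, 135 (1955).

[18] N. Borghini, P. M. Dinh and J.-Y. Ollitrault, Phys. Rev. C **64**, 054901 (2001).
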